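# A short proof of the classification of Hopf–Galois structures in degree *pq*

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Darlington's classification of the Hopf–Galois structures on separable field extensions of degree $pq$. We write the structures down explicitly, treating the cyclic and non-abelian types together. Each structure is given by two $q$-th roots of unity and a vector in a space of dimension at most one. The argument also corrects some of the earlier counts.

## 1. Introduction

Let $L/K$ be a finite separable extension. Let $G$ be the Galois group of its normal closure, viewed as a transitive permutation group on the set $X$ of $K$-embeddings of $L$ into that closure. We use one result from Hopf–Galois theory.

> **Greither–Pareigis theorem [GP].** The Hopf–Galois structures on $L/K$ correspond bijectively to the regular subgroups $N\le \operatorname{Sym}(X)$ normalised by $G$.

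The isomorphism class of $N$ is the *type* of the structure. The extension is *almost classically Galois* (ACG) if $G$ has a regular normal subgroup. These notions depend only on the conjugacy class of $G$ in $\operatorname{Sym}(X)$, so we also apply them to $G$.

### Previous results

Let the degree be $pq$, where $p>q$ are primes. If $q\nmid p-1$, there is at most one structure, by Byott [B1]. For $q\mid p-1$:

- Byott [B2] treated Galois extensions.
- Crespo and Salguero [CS] treated $q=2$.
- Byott and Martin-Lyons [BM] treated odd $q$ with $p=2q+1$.
- Darlington [D, Theorems 3.6, 3.20 and 3.22] treated all odd $q$. He determined which groups $G$ occur, how many structures of each type they admit, and which are ACG.

To my knowledge, Darlington's is the only proof of the general case. For each of the two groups $N$ of order $pq$, it lists the transitive subgroups of the holomorph of $N$ by generators and sorts them into isomorphism classes. It then counts, family by family, the automorphisms of $G$ that preserve a point stabiliser, and applies the counting formula of [B1]. The later papers [D2, DO] use the same method.

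### What is new

We replace these computations by one statement, Proposition 4, which lists the regular subgroups themselves. The proof needs neither Byott's counting formula nor the automorphism groups of the groups $G$. Its deepest group-theoretic input is the Schur–Zassenhaus theorem.

We obtain all three of Darlington's theorems. Some of the numbers in them need correcting when $q^2\mid p-1$ or when $\gcd(p-1,q-1)$ is not squarefree. We prove the corrected statements, and Section 6 identifies the source of each difference.

Two ideas come from earlier work. Kohl [K], studying Galois extensions of degree $mp$, located the Sylow $p$-subgroup of $N$ inside an elementary abelian permutation group by means of linear characters. Byott and Martin-Lyons [BM] described the holomorph of $C_p\rtimes C_q$ by diagonal matrices acting on $\mathbb F_p^2$.

## 2. The classification

Let $p$ and $q$ be primes with $q\mid p-1$. Let $\mu=\langle\zeta\rangle$ be the group of $q$-th roots of unity in $\mathbb F_p^\times$. We take
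$$X=\mathbb F_p\times\mathbb F_q$$
and call the sets $\mathbb F_p\times\{i\}$ *fibres*.

Let $V$ be the vector space of all functions $f:\mathbb F_q\to\mathbb F_p$. We regard $V$ and its subspaces as subgroups of $\operatorname{Sym}(X)$ by identifying $f$ with
$$t_f:(x,i)\mapsto(x+f(i),\,i).$$
For $\alpha\in\mu$, let $V_\alpha$ be the line spanned by the function $i\mapsto\alpha^i$.

Let $M$ be the group of permutations
$$(x,i)\mapsto(ax,\;bi+j),\qquad a\in\mathbb F_p^\times,\quad b\in\mathbb F_q^\times,\quad j\in\mathbb F_q .$$
Its order is prime to $p$. The elements with $b=1$ are written $[a,j]$ and form an abelian subgroup $T$.

The group $T$ acts on $V$ by conjugation, with $([a,j]\cdot f)(i)=af(i-j)$. An eigenvector of $[a,1]$ satisfies $f(i+1)=\alpha f(i)$ for some constant $\alpha$, and periodicity forces $\alpha^q=1$. Hence
$$\text{the eigenspaces of }[a,1]\text{ are the lines }V_\alpha,\ \text{ and }[a,j]\text{ acts on }V_\alpha\text{ as }a\alpha^{-j}. \tag{1}$$

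Call $(d,\gamma)$ *admissible* if $d\mid p-1$ and $\gamma\in\mu$ is a $d$-th power in $\mathbb F_p^\times$. The last condition means that $\gamma=1$ or $dq\mid p-1$. For such a pair, put
$$H_{d,\gamma}=\{[a,j]: a^d=\gamma^j\},$$
a group of order $dq$. These are exactly the subgroups of $T$ that are transitive on the fibres, each listed once. Indeed, such a subgroup $H$ contains some $[a,1]$ and meets the scalars $\mathbb F_p^\times$ in a group of some order $d$. Then $a^{qd}=1$ and $H=H_{d,a^d}$.

We define three families of transitive groups.

- $A(S)=(\mathbb F_p\times\mathbb F_q)\rtimes S$, for $S\le\mathbb F_p^\times\times\mathbb F_q^\times$, acting on $X$ by translations and coordinatewise multiplications.
- $B(d)=V_1\rtimes H_{d,\zeta}$, for $dq\mid p-1$. Here $H_{d,\zeta}$ acts faithfully on $V_1$, so $B(d)$ is abstractly the Frobenius group $C_p\rtimes C_{dq}$.
- $C(d,\gamma)=(V_1+V_\zeta)\rtimes H_{d,\gamma}$, for $(d,\gamma)$ admissible.

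If $S\le\mathbb F_p^\times\times1$ has order $d$, then $A(S)=V_1\rtimes H_{d,1}\cong(C_p\rtimes C_d)\times C_q$. The two regular groups, which correspond to Galois extensions, are $A(1)$ and $B(1)$.

**Theorem 1.** *A separable extension of degree $pq$ admits a Hopf–Galois structure if and only if its group $G$ is conjugate to some $A(S)$, $B(d)$ or $C(d,\gamma)$.*

*The groups $C(d,\gamma)$ and $C(d,\zeta^d/\gamma)$ are conjugate. Apart from these pairs, no two groups on the list are isomorphic, even abstractly. The numbers of structures are as follows.*

| $G$ | cyclic type | non-abelian type | ACG? |
|---|---|---|---|
| $A(S)$ with $S\le\mathbb F_p^\times\times1$ | $1$ | $2(q-1)$ | yes |
| any other $A(S)$ | $1$ | $0$ | yes |
| $B(1)$ | $p$ | $2p(q-2)+2$ | yes |
| $B(d)$ with $d>1$ | $1$ | $2(q-1)$ | iff $q\nmid d$ |
| $C(1,\gamma)$ with $\gamma\notin\{1,\zeta\}$ | $0$ | $2p$ | no |
| any other $C(d,\gamma)$ | $0$ | $2$ | iff $\gamma\in\{1,\zeta^d\}$ |

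Write $p-1=q^es$ with $q\nmid s$. Let $\sigma$ be the number of divisors of $s$, and put
$$\nu=\sum_{m\mid p-1}\ \sum_{n\mid q-1}\gcd(m,n).$$

**Corollary 2.** *Let $q$ be odd. Up to permutation isomorphism, the transitive groups of degree $pq$ that admit structures of given types are counted as follows.*

| types admitted | number of groups | number that are not ACG |
|---|---|---|
| cyclic | $\nu+e\sigma$ | $(e-1)\sigma$ |
| non-abelian | $\bigl(3e+2+\tfrac12e(q-1)\bigr)\sigma$ | $\bigl(e-1+\tfrac12e(q-1)\bigr)\sigma$ |
| both | $(2e+1)\sigma$ | $(e-1)\sigma$ |

## 3. The regular subgroups

We use two elementary facts.

**(F1)** Let $\ell$ be prime. If one subgroup of order $\ell$ in $\operatorname{Sym}(\ell)$ normalises another, then they are equal. Otherwise their product would be a subgroup of order $\ell^2$, which does not divide $\ell!$.

**(F2)** If a subgroup $H\le T$ preserves a coset $f+W$ of a subspace $W\le V$, then it fixes a vector in that coset, namely $|H|^{-1}\sum_{h\in H}h\cdot f$.

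For $\alpha,\beta\in\mu$, put
$$N_{\alpha,\beta}=V_\alpha\rtimes\langle[\beta,1]\rangle .$$
This group is transitive of order $pq$, hence regular. By (1), it is normalised by $T$, and it is cyclic exactly when $\alpha=\beta$. The group $N_{1,1}$ is the translation group $\mathbb F_p\times\mathbb F_q$.

**Lemma 3.**

(a) *The element $t_f$ normalises $N_{\alpha,\beta}$ if and only if $f\in V_\alpha+V_\beta$.*

(b) *The normalisers of $N_{1,1}$ and $N_{1,\zeta}$ in $\operatorname{Sym}(X)$ are $V_1\rtimes M$ and $(V_1+V_\zeta)\rtimes T$, respectively.*

*Proof.* (a) Put $r=[\beta,1]$. The element $t_f$ centralises $V_\alpha$, and $t_f\,r\,t_f^{-1}=t_{f-r\cdot f}\,r$. So $t_f$ normalises $N_{\alpha,\beta}$ exactly when $r$ preserves $f+V_\alpha$. The fixed space of $r$ is $V_\beta$, so (F2) gives the claim.

(b) The stated groups normalise $N_{1,1}$ and $N_{1,\zeta}$, so it suffices to compare orders. The normaliser of a regular group $N$ is its holomorph, of order $|N|\,|\operatorname{Aut}N|$. The standard values $|\operatorname{Aut}C_{pq}|=(p-1)(q-1)$ and $|\operatorname{Aut}(C_p\rtimes C_q)|=p(p-1)$ give equality. ∎

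**Proposition 4.** *Let $G=U\rtimes H$, where $H=H_{d,\gamma}$ and $U$ is $V_1$ or $V_1+V_\zeta$. The regular subgroups of $\operatorname{Sym}(X)$ normalised by $G$ are exactly the groups*
$$t_f\,N_{\alpha,\beta}\,t_f^{-1}\qquad\text{with } U\subseteq V_\alpha+V_\beta\ \text{ and } f \text{ fixed by } H.$$
*Different ordered pairs $(\alpha,\beta)$ give different groups. A pair with $U\subseteq V_\alpha+V_\beta$ gives $p$ groups if $d=1$ and $\gamma\notin\{\alpha,\beta\}$, and one group otherwise.*

*Proof.* Let $N$ be a regular subgroup normalised by $G$. Fix an element $[a,1]\in H$.

*Step 1: the Sylow $p$-subgroup $P$ of $N$ is some $V_\alpha$.* Since $p>q$, the subgroup $P$ is characteristic in $N$. So $G$ normalises $P$ and permutes its $q$ orbits, each of length $p$. The subgroup $V_1\le G$ has prime order $p>q$, so it preserves each of these orbits. They are therefore the fibres.

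By (F1), $P$ and $V_1$ induce the same group on each fibre. Thus $P$ is a line in $V$. It is invariant under $[a,1]$, so $P=V_\alpha$ for some $\alpha$, by (1).

*Step 2: $N=t_fN_{\alpha,\beta}t_f^{-1}$ for some $\beta\in\mu$ and $f\in V$.* On the set of fibres, $N$ induces a group of order $q$. This group is normalised by the shift $i\mapsto i+1$, which is induced by $[a,1]$. By (F1), some element $n\in N$ of order $q$ also induces this shift.

The element $n$ acts on $V_\alpha$ as a $q$-th root of unity, which we write as $\beta/\alpha$. Then $n[\beta,1]^{-1}$ preserves every fibre and centralises $V_\alpha$. A permutation of $\mathbb F_p$ that commutes with all translations is itself a translation, so $n[\beta,1]^{-1}\in V$.

Hence $\langle n\rangle$ and $\langle[\beta,1]\rangle$ are Sylow $q$-subgroups of $V\rtimes\langle[\beta,1]\rangle$. They are therefore conjugate by some $t_f$. Since $t_f$ centralises $V_\alpha$, this proves Step 2.

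*Step 3: which of these groups does $G$ normalise?* The group $t_fN_{\alpha,\beta}t_f^{-1}$ determines $\alpha$ through its intersection with $V$, and $\beta$ through its image in $T=VT/V$. By Lemma 3(a), two vectors $f$ give the same group exactly when they agree modulo $W=V_\alpha+V_\beta$.

Conjugation by $t_uh$, with $u\in U$ and $h\in H$, replaces $f$ by $u+h\cdot f$. So $G$ normalises the group if and only if $U\subseteq W$ and $H$ preserves $f+W$. By (F2), the second condition means that $f$ can be chosen in the fixed space $V^H$.

If $d>1$, then $H$ contains a nontrivial scalar, so $V^H=0$. If $d=1$, then $H=\langle[\gamma,1]\rangle$, so $V^H=V_\gamma$. This line lies in $W$ exactly when $\gamma\in\{\alpha,\beta\}$, and the count follows. ∎

## 4. Proof of Theorem 1

Consider the involution $w(x,i)=(\zeta^{-i}x,-i)$. Direct substitution gives
$$w[a,j]w=[a\zeta^{-j},-j],\qquad wt_fw=t_{f'}\quad\text{with } f'(i)=\zeta^if(-i).$$
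So $w$ normalises $T$, interchanges $V_1$ and $V_\zeta$, and conjugates $C(d,\gamma)$ to $C(d,\zeta^d/\gamma)$.

### The list is complete

Every listed group normalises $N_{1,1}$ or $N_{1,\zeta}$. Conversely, suppose that a transitive group $G$ normalises a regular subgroup. There are two groups of order $pq$, and isomorphic regular subgroups are conjugate. By Lemma 3(b), we may therefore assume that
$$G\le W\rtimes R,\qquad\text{where }(W,R)=(V_1,M)\ \text{ or }\ (V_1+V_\zeta,\,T).$$

Put $U=G\cap W$, and let $H$ be the image of $G$ in $R$. Then $U$ is the Sylow $p$-subgroup of $G$, so $U\neq0$. By the Schur–Zassenhaus theorem, $U$ has a complement in $G$. This complement and $H$ are both complements to $W$ in $WG=WH$, so they are conjugate under $W$. We may thus assume that $G=U\rtimes H$.

Since $H$ is transitive on the fibres, it contains some $[a,1]$. By (1), $U$ is $V_1$, $V_\zeta$ or $V_1+V_\zeta$. Conjugation by $w$ reduces the second case to the first.

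Suppose that $H\le T$, so that $H=H_{d,\gamma}$. If $U=V_1+V_\zeta$, then $G=C(d,\gamma)$. If $U=V_1$ and $\gamma=1$, then $G$ is some $A(S)$. If $U=V_1$ and $\gamma=\zeta^b\ne1$, then the map $(x,i)\mapsto(x,bi)$ conjugates $G$ to $B(d)$.

Suppose instead that $H\not\le T$. Then $U=V_1$, and some $h\in H$ has $b\ne1$. We have
$$h[a,1]h^{-1}[a,1]^{-1}=[1,b-1]. \tag{2}$$
So $G$ contains $N_{1,1}$. Since $V_1\rtimes M=N_{1,1}\rtimes(\mathbb F_p^\times\times\mathbb F_q^\times)$, the group $G$ is some $A(S)$.

### There are no further isomorphisms

Only the groups $C(d,\gamma)$ have order divisible by $p^2$. The groups $A(S)$ contain elements of order $pq$, and the groups $B(d)$ do not. Within each of the families $B$ and $C$, the order determines $d$.

A cyclic subgroup of order $pq$ in $A(S)$ contains and centralises $V_1$. It therefore lies in $V_1\times\operatorname{AGL}_1(q)$, and so equals $N_{1,1}$. An isomorphism $A(S)\to A(S')$ thus restricts to an automorphism of $N_{1,1}$ that conjugates $S$ to $S'$. Since $\operatorname{Aut}N_{1,1}$ is abelian, $S=S'$.

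By (1), $T$ acts faithfully and diagonally on $V_1+V_\zeta$. An isomorphism $C(d,\gamma)\to C(d,\gamma')$ restricts to a linear automorphism $\phi$ of this Sylow $p$-subgroup, and $\phi$ conjugates $H_{d,\gamma}$ to $H_{d,\gamma'}$. The only invariant lines of either group are $V_1$ and $V_\zeta$. If $\phi$ preserves both lines, then it commutes with $T$, so $\gamma'=\gamma$. If it interchanges them, composing with conjugation by $w$ gives $\gamma'=\zeta^d/\gamma$.

### The numbers of structures

Proposition 4 applies to every row of the table except the second.

If $U=V_1$, the relevant pairs are those with $1\in\{\alpha,\beta\}$. The pair $(1,1)$ has cyclic type, and the other $2(q-1)$ pairs have non-abelian type. Each contributes one structure, unless $G=B(1)$. In that case $(1,\zeta)$ and $(\zeta,1)$ contribute one each, and every other pair contributes $p$. This gives rows 1, 3 and 4.

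If $U=V_1+V_\zeta$, the only pairs are $(1,\zeta)$ and $(\zeta,1)$, both of non-abelian type. Each contributes $p$ structures if $d=1$ and $\gamma\notin\{1,\zeta\}$, and one otherwise. This gives rows 5 and 6.

In row 2, $G$ normalises $N_{1,1}$. It also contains $A(1)$, which by row 1 normalises no other cyclic regular subgroup. By (2), $G$ contains a commutator of order $q$. But by Lemma 3(b), the normaliser of a non-abelian regular subgroup has a $p$-group as its derived subgroup. So $G$ admits no structure of non-abelian type.

### The ACG column

The group $N_{1,1}$ is normal in every $A(S)$. For the other two families, we must decide whether $G$ contains one of the groups in Proposition 4. If it does, projecting to $T$ gives $[\beta,1]\in H_{d,\gamma}$, that is, $\gamma=\beta^d$.

For $B(d)$, the equation $\zeta=\beta^d$ has a solution $\beta\in\mu$ exactly when $q\nmid d$. In that case $N_{1,\beta}$ is a regular normal subgroup.

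For $C(d,\gamma)$, we have $\beta\in\{1,\zeta\}$, so we need $\gamma\in\{1,\zeta^d\}$. In that case $N_{\zeta,1}$ or $N_{1,\zeta}$ is a regular normal subgroup. ∎

**Remark.** The argument also covers primes $p>q$ with $q\nmid p-1$. Then $\mu=\{1\}$ and every group of order $pq$ is cyclic, so one omits everything involving $\zeta$. Only the groups $A(S)$ remain, and each admits exactly one structure.

## 5. Proof of Corollary 2

There are $(e+1)\sigma$ divisors $d$ of $p-1$. Of these, $e\sigma$ satisfy $dq\mid p-1$.

*Family A.* Consider the subgroups $S\le\mathbb F_p^\times\times\mathbb F_q^\times$ whose projection to the first factor has order $m$ and whose intersection with the second factor has index $n$ in that factor. They correspond to the homomorphisms $C_m\to C_n$, of which there are $\gcd(m,n)$. So there are $\nu$ groups $A(S)$. (This subgroup count is known; see [HHTW].) Exactly $(e+1)\sigma$ of them lie in row 1.

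*Family B.* There are $e\sigma$ groups $B(d)$. The $(e-1)\sigma$ groups with $q\mid d$ are not ACG.

*Family C.* If $dq\mid p-1$, then $\gamma$ ranges over $\mu$. Since $q$ is odd, the involution $\gamma\mapsto\zeta^d/\gamma$ has exactly one fixed point, and hence $(q+1)/2$ orbits. For the remaining $d$, only $\gamma=1$ occurs. For each $d$, exactly one class is ACG. So this family has $(e+1)\sigma$ ACG classes and $\tfrac12e(q-1)\sigma$ others.

Cyclic type occurs for families $A$ and $B$. Non-abelian type occurs for row 1 and for families $B$ and $C$. Adding the corresponding numbers gives the corollary. ∎

## 6. Comparison with the earlier statements

The rows for $A(1)$ and $B(1)$ give the counts of [B2]. For $p=2q+1$, Corollary 2 gives $q+9$ groups admitting non-abelian type and $6$ admitting both types, as in [BM].

Theorem 1 and Corollary 2 agree with Theorems 3.6, 3.20 and 3.22 of [D] except in the three respects below. In this section we use the numbering and notation of the arXiv version of [D], in which our $e$ is written $e_0$.

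**1. Numbers of structures when $q^2\mid p-1$.** For $c>1$, [D] gives $q^{c-1}$ cyclic and $2\varphi(q^c)$ non-abelian structures for $C_p\rtimes C_{dq^c}$. It gives $2q^{c-1}$ structures for $\mathbb F_p^2\rtimes_uC_{dq^c}$. The correct values are $1$, $2(q-1)$ and $2$.

The groups $J_{t,c}$ are counted there as $\varphi(q^c)$ distinct groups. However, $\tau$ has order $q$ and commutes with $\alpha$, so
$$[\tau,\alpha^{tq^{e_0-c}}]^{1+kq}=[\tau,\alpha^{t(1+kq)q^{e_0-c}}].$$
Thus $J_{t,c}$ depends only on $t$ modulo $q$. Likewise, $\langle TA^{uq^{e_0-c}}\rangle$ depends only on $u$ modulo $q$. Removing the resulting factor $q^{c-1}$ gives exactly our values. The table accompanying [D, Theorem 3.22] already has the value $1$ for cyclic type.

**2. The number of groups admitting cyclic type.** The subgroup list in [D, Proposition 3.2(iii)] contains repetitions when $\gcd(p-1,q-1)$ is not squarefree. For example, in $\langle\alpha\rangle\times\langle\beta\rangle\cong C_8\times C_4$, it lists both sides of each of the equalities
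$$\langle\alpha\beta,\beta^2\rangle=\langle\alpha^3\beta,\beta^2\rangle,\qquad \langle\alpha^2\beta,\beta^2\rangle=\langle\alpha^6\beta,\beta^2\rangle .$$
It therefore counts $24$ subgroups instead of $22$. For $(p,q)=(41,5)$, the number of groups admitting cyclic type is accordingly $48$, rather than $52$.

**3. The number of ACG groups admitting non-abelian type.** This is $(2e+3)\sigma$, whereas [D, Theorem 3.20] gives $(3e+2)\sigma$. The difference consists of the $(e-1)\sigma$ groups $C_p\rtimes C_{dq^c}$ with $c>1$. That theorem correctly names them as not ACG, but omits them from its total of non-ACG groups.
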